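\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Ppoly}{\mathrm{P}/\mathrm{poly}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The Complexity of Fourier Coefficients of Siegel Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

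\begin{abstract}
In this paper we determine the Siegel modular forms of level one, degree $n\geq 2$, and weight $k\geq n+2$ whose Fourier coefficients can be computed efficiently. For linear combinations of Ikeda lifts and the Siegel Eisenstein series, the coefficients in a fixed rational class are computable in polynomial time from the factorization of the determinant. We prove that for every other form this problem is $\NP$-hard on some class, under non-uniform reductions. Hence no non-zero cusp form of odd degree in this range has a coefficient formula like those of Maass and Ikeda, unless the polynomial hierarchy collapses. As an example we show that it is $\NP$-hard to count the representations of a binary quadratic form by the Leech lattice.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

In this paper we characterize the Maass Spezialschar, and its analogue in higher degree, by the computational complexity of Fourier coefficients.

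Let $M_k^n$ be the space of Siegel modular forms of weight $k$ for $Sp_n(\Z)$, and write $A(T)$ for the Fourier coefficients of $F\in M_k^n$. In 1979 Maass \cite{Ma79} singled out the forms of degree $2$ whose coefficients are divisor sums of a function of the discriminant. The cusp forms in this Spezialschar are the Saito-Kurokawa lifts \cite{Za80}, and Heim \cite{He10} characterized it by a duality between two embedded Hecke operators. In 2001 Ikeda \cite{Ik01} extended the lift to all even degrees. If $n$ and $k$ are even and $f$ is an elliptic cuspidal eigenform of weight $2k-n$ with Satake parameters $\alpha_q^{\pm1}$, then the lift of $f$ has the coefficients
\begin{equation}\label{ikeda}
A(T)=c(|d_T|)\,\mathfrak{f}_T^{\,k-\frac{n+1}{2}}\prod_{q\mid \mathfrak{f}_T}\widetilde{F}_q(T,\alpha_q).
\end{equation}
Here $(-1)^{n/2}\det(2T)=d_T\mathfrak{f}_T^2$ with a fundamental discriminant $d_T$, the numbers $c(\cdot)$ are the coefficients of a form of half-integral weight, and $\widetilde F_q$ is the normalized Siegel series.

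Bringmann and Heim \cite{BH07} raised the problem of finding lifts and formulas in odd degree, and with this aim they studied Hecke duality for Jacobi forms of degree $2$. Lifts to odd degree do exist. They were predicted by Miyawaki \cite{Mi92}, and they have been obtained from pullback integrals \cite{Ik06} and from Arthur's multiplicity formula \cite{At18}. No analogue of (\ref{ikeda}) has been found for them. We show that, under a standard hypothesis of complexity theory, there is none.

For this we have to say what a formula is, and we use a generous notion. If $T_0$ is positive definite, then we denote by $[T_0]$ the set of half-integral matrices which are equivalent to $T_0$ over $\Q$. On such a \textit{class} the factor $c(|d_T|)$ in (\ref{ikeda}) is constant.

\begin{definition}[Explicit formula]
Let $F\in M_k^n$ have integral coefficients. We say that $F$ has an explicit formula on $[T_0]$ if one can attach to every prime $q$ a string $h(q)$ of $(\log q)^{O(1)}$ bits such that the following holds. For $T\in[T_0]$, the number $A(T)$ can be computed from $T$ and the pairs $(q,h(q))$ with $q\mid\det(2T)$, in time polynomial in the bit length of $T$.
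\end{definition}

The strings $h(q)$ need not be computable. For instance they may contain the Hecke eigenvalues at $q$ of $F$ and of finitely many other forms.

In degree $1$ every form has such a formula. Edixhoven, Couveignes, and their collaborators \cite{EC11} proved much more: the $t$-th coefficient of a fixed form of level one can be computed in polynomial time from the factorization of $t$ alone. Bach and Charles \cite{BC07} gave evidence that the factorization is needed. We know of no earlier hardness result for a fixed modular form when the factorization is given.

We call $F$ \textit{hard on $[T_0]$} if the satisfiability of Boolean circuits can be decided in polynomial time from the values $A(T)$, $T\in[T_0]$, and an advice string. The advice has polynomial length, depends only on the size of the circuit, and has to list all primes dividing $\det(2T)$ for the matrices $T$ that are used. Thus computing $A(T)$ is $\NP$-hard under non-uniform reductions, even if $\det(2T)$ is given in factored form.

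Next define the space $\LL_k^n\subset M_k^n$. For odd $k$ it is zero. For even $k$ it is spanned by the Siegel Eisenstein series $E_k^n$ and, if $n$ is even, the Ikeda lifts. In particular $\LL_k^2$ is the Maass Spezialschar.

\begin{theorem}\label{main}
Assume that $n\geq2$, that $k\geq n+2$, and that $F\in M_k^n$ has integral coefficients.
\begin{enumerate}
\item If $F\in\LL_k^n$, then on every class $[T_0]$ the coefficient $A(T)$ can be computed in polynomial time from $T$ and the factorization of $\det(2T)$.
\item If $F\notin\LL_k^n$, then $F$ is hard on some class $[T_0]$.
\end{enumerate}
\end{theorem}

Recall that $\NP\subset\Ppoly$ would imply the collapse of the polynomial hierarchy \cite{KL80}. We obtain the following answer to the question about formulas.

\begin{theorem}\label{formula}
Assume that $\NP\not\subset\Ppoly$, and let $F$ be as in Theorem \ref{main}. Then $F$ has an explicit formula on every class if and only if $F\in\LL_k^n$. In particular, if $n$ is odd, then no non-zero cusp form has this property.
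\end{theorem}

This applies for example to Miyawaki's cusp form of degree $3$ and weight $12$. Further examples come from quadratic forms. For a positive definite even unimodular lattice $\Lambda$ let $r_\Lambda(T)$ be the number of $n$-tuples in $\Lambda$ with Gram matrix $2T$. For $n=1$ it can be computed in polynomial time from the factorization of $T$ (see Theorem 15.3.1 of \cite{EC11} for the Leech lattice).

\begin{theorem}\label{theta}
If $\Lambda$ has rank at least $24$, then $r_\Lambda$ is hard on some class of binary forms. If $\Lambda$ has rank $16$, then $r_\Lambda$ has an explicit formula on every class of forms in at most four variables, and it is hard on some class of forms in five variables.
\end{theorem}

The proof of Theorem \ref{main} (2) has three steps. We view $A$ as a function on the lattices in a quadratic space, and we rotate a lattice $p$-adically in a fixed plane. The resulting values are coefficients of a single Jacobi form of degree $2$. In Section \ref{HeckeSection} we prove a congruence which allows us to pack a sum of exponentially many of these values into one Fourier coefficient. In Section \ref{RotationSection} we show that for $F\notin\LL_k^n$ very small rotations change the coefficient. In Section \ref{SubsetSection} we prove that this property alone makes the sums hard, although we know nothing else about their terms.

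We use Arthur's endoscopic classification \cite{Ar13} in Lemmas \ref{satake} and \ref{galois}. We do not treat the weights $k\leq n+1$, and we do not know whether the advice can be removed.

\section{Basic facts about Siegel modular forms}\label{BasicSection}

For the classical theory we refer to \cite{An87,Fr83}. We write $T[g]:=g^tTg$ and $e(x):=e^{2\pi ix}$. Hecke operators are always those of the symplectic group or of its double cover. By the \textit{Satake parameters} of an eigenform of degree $d$ at a prime we mean the $2d$ numbers $\alpha_1^{\pm1},\dots,\alpha_d^{\pm1}$ in the unitary normalization.

\subsection{Lattices and Jacobi forms}
Fix a positive definite $T$ and let $V$ be $\Q^n$ with the quadratic form $T[x]$. As in \cite{HW02} we attach Fourier coefficients to lattices. If $L=g\Z^n$ with $g\in GL_n^+(\Q)$, then we put $A(L):=A(T[g])$, which is zero unless $T[g]$ is half-integral. Clearly
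\begin{equation}\label{invariance}
A(\gamma L)=A(L)\qquad(\gamma\in SO(V)).
\end{equation}
The group $GL_n(\Ad_f)$ acts on lattices, and an element of $GL_n(\Q_p)$ changes a lattice only at $p$. For a rational matrix $\gamma$ we denote by $\gamma_p$ its image in $GL_n(\Q_p)$.

Let $G(Z)=\sum_SB(S)\,e(\tr SZ)$ be a modular form of degree $d$ and weight $\kappa\in\frac12\Z$ for $\Gamma(N)$, where $8\mid N$ if $\kappa\notin\Z$. Let $\KK(N)\subset GL_d(\widehat\Z)$ be the principal congruence subgroup and set $\GG:=GL_d^+(\Q)\KK(N)$. By strong approximation $\GG$ is a group. It contains $SL_d(\Ad_f)$, and it contains $GL_d(\Q_q)$ for every prime $q\equiv1\pmod N$. For fixed $S>0$ define a function on $\GG$ by
\begin{equation}\label{defw}
w(\gamma u):=B(S[\gamma])\qquad\big(\gamma\in GL_d^+(\Q),\ u\in\KK(N)\big).
\end{equation}
Put $\bfm(g):=\diag(g,(g^t)^{-1})$ and $\bfn(X):=\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$. Up to a constant, the $S$-th Fourier coefficient $W$ of the automorphic form attached to $G$ is given by
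\begin{equation}\label{adelic}
W\big(\bfn(X)\bfm(g)\big)=\psi(\tr SX)\,|\det g|^{\kappa}\,w(g)\qquad(g\in\GG),
\end{equation}
where $\psi$ is the standard additive character. If $\kappa\notin\Z$, then there is an extra factor, the genuine character of the Levi subgroup given by the Weil index. The same character normalizes the Satake isomorphism of the double cover \cite{GI18,Mc12}, so we omit it from the notation.

\begin{lemma}\label{component}
Let $F\in M_k^n$, let $L\subset V$ be a lattice, and let $V=V_0\perp V'$. Fix a basis of $V'$, with Gram matrix $T'$ of size $d$. Then there is a modular form $G$ of degree $d$, weight $k-\frac{n-d}2$, and some level $N$, whose non-zero coefficients are coefficients of $F$, and whose function \textup{(\ref{defw})} for $S=T'$ is
$$w(g)=A(gL)\qquad(g\in\GG).$$
Here $g$ acts trivially on $V_0$.
\end{lemma}

\begin{proof}
Extend a basis of $L\cap V_0$ to a positively oriented basis of $L$. For a symmetric matrix $S$ of size $d$, the Gram matrix of the form $T|_{V_0}\perp S$ in this basis is
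$$\begin{pmatrix}T_1&T_1Y\\ Y^tT_1&T_1[Y]+S[C]\end{pmatrix}$$
with fixed rational matrices $T_1$, $Y$, and $C$. Let $B(S)$ be the coefficient of $F$ at this matrix. Then $B(T'[\gamma])=A(\gamma L)$ for $\gamma\in GL_d^+(\Q)$. The series $\sum_SB(S)e(\tr S[C]Z)$ is either zero or a component in the theta decomposition of the Fourier Jacobi coefficient of $F$ of index $T_1$. Hence it is a modular form of weight $k-\frac{n-d}{2}$ for a congruence subgroup (see Section 3 of \cite{Zi89}), and so is $G:=\sum_SB(S)e(\tr SZ)$. Finally enlarge $N$ so that $\KK(N)$ fixes $L$.
\end{proof}

\subsection{Satake parameters}
The space $M_k^n$ has a basis of eigenforms. The next lemma recognizes $\LL_k^n$ at a single prime.

\begin{lemma}\label{satake}
Let $n\geq2$ and $k\geq n+2$, let $F\in M_k^n\setminus\LL_k^n$ be an eigenform, and let $\alpha$ be a Satake parameter of $F$ at $p$. Then $\alpha\neq p^{k-1}$. If $|\alpha|=p^{(n-1)/2}$, then $n$ is odd, $\alpha=p^{(n-1)/2}$, and $\alpha$ occurs only once.
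\end{lemma}

\begin{proof}
Let $\Phi$ be Siegel's operator and let $r\geq0$ be minimal with $f:=\Phi^{n-r}F\neq0$. By the Zharkovskaya relations, the parameters of $F$ are those of $f$ together with $p^{\pm(k-j)}$ for $r<j\leq n$.

Assume first that $r\geq1$, so that $f$ is a cusp form. It has an Arthur parameter $\bigoplus_i\pi_i[d_i]$, where $\pi_i$ is a self-dual cuspidal representation of $GL_{n_i}$ of level one and $\sum n_id_i=2r+1$. The infinitesimal character of this parameter is $\{0,\pm(k-1),\dots,\pm(k-r)\}$ (see Section 8.5 of \cite{CL19}). It is regular, so the $\pi_i$ are tempered \cite{Cl13}. Hence the largest absolute value of a Satake parameter of $\pi_i[d_i]$ is $p^{(d_i-1)/2}$. If $n_i=1$, then $d_i=1$ because $k-r\geq2$. If $n_i\geq2$, then $d_i\leq r$. Therefore the parameters of $f$ have absolute value at most $p^{(r-1)/2}$, and $p^{k-1}$ is not a parameter of $F$.

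If $r=0$, then $k$ is even, and $F-A(0)E_k^n$ is either zero or an eigenform with the parameter $p^{k-1}$ and with constant term zero. We have just excluded the second case. Since $F\notin\LL_k^n$, we conclude that $r\geq1$.

Now let $|\alpha|=p^{(n-1)/2}$. If $r<n$, then $\alpha$ is one of the distinct numbers $p^{k-j}$, and the claim follows. If $r=n$, then the Arthur parameter must be $\pi[n]\oplus[1]$, where $\pi$ belongs to an elliptic cusp form of level one and weight $2k-n$. Thus $n$ is even. The multiplicity formula (Theorem 8.5.2 of \cite{CL19}) requires that the root number $(-1)^{k-n/2}$ of $\pi$ equals $(-1)^{n/2}$, so $k$ is even. Then $F$ has the Satake parameters of an Ikeda lift. Cuspidal eigenforms in $M_k^n$ with the same parameters are proportional (Theorem 1.3 of \cite{At18}), which contradicts $F\notin\LL_k^n$.
\end{proof}

We also need primes at which all eigenforms of degree $2$ of a given weight and level satisfy the same congruences. For each prime $\ell$ fix a prime $\fl$ of $\overline\Q\subset\C$ above $\ell$.

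\begin{lemma}\label{galois}
Let $\kappa\in\frac12\Z$, $\kappa\geq4$, and $8\mid N$. The space of modular forms of degree $2$ and weight $\kappa$ for $\Gamma(N)$ has a basis of eigenforms for the Hecke operators at the primes $q\equiv1\pmod N$. Moreover there is a multiple $N_1$ of $N$, and for every prime $\ell$ there is a Galois number field $K_\ell$ of degree $\ell^{O(1)}$, unramified outside $N_1\ell$, with the following property. If $q\nmid N_1\ell$ splits completely in $K_\ell$, then
\begin{equation}\label{good}
q\equiv1\pmod{N\ell}\qquad\text{and}\qquad q^\kappa\alpha\equiv1\pmod{\fl}
\end{equation}
for every Satake parameter $\alpha$ at $q$ of each of these eigenforms.
\end{lemma}

\begin{proof}
The Hecke operators are normal on cusp forms. The orthogonal complement of the cusp forms is Hecke invariant, and the maps $G\mapsto\Phi(G|\gamma)$, $\gamma\in Sp_2(\Z)$, embed it in a sum of spaces of elliptic modular forms. This gives the basis. It also shows that the parameters of a non-cuspidal eigenform are $q^{\pm(\kappa-2)}$ together with either $q^{\pm(\kappa-1)}$ or the parameters of an elliptic cusp form of weight $\kappa$. These powers of $q$ satisfy (\ref{good}) if $q\equiv 1\pmod\ell$. So it remains to consider finitely many cuspidal representations of $Sp_d(\Ad)$ or of its double cover, where $d\in\{1,2\}$.

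Each of them has an Arthur parameter $\bigoplus_i\pi_i[d_i]$ with self-dual cuspidal $\pi_i$. This means that at almost all primes its Satake parameters are among those of the twists $\pi_i|\cdot|^j$, $j=\frac{d_i-1}2,\frac{d_i-3}2,\dots,\frac{1-d_i}2$. For $\kappa\in\Z$ this is due to Arthur \cite{Ar13}, and for $\kappa\notin\Z$ it is Theorem 1.1 of \cite{GI18}. The infinitesimal character of the parameter consists of $\pm(\kappa-1),\dots,\pm(\kappa-d)$, together with $0$ if $\kappa\in\Z$. In the metaplectic case this holds because the parameter is defined through a theta lift to a split orthogonal group, whose infinitesimal character is given by \cite{Pr96}.

Thus $\pi_i|\cdot|^{j-\kappa}$ is essentially self-dual, and its infinitesimal character consists of distinct integers. By Theorem 2.1.1 of \cite{BLGGT} its Satake parameters are the Frobenius eigenvalues of an $\fl$-adic Galois representation, unramified outside $\ell$ and a fixed finite set. The characteristic polynomials lie in a fixed number field. Hence the semisimplified reduction is defined over a field with $\ell^{O(1)}$ elements. Let $K_\ell$ be generated by the fields cut out by these reductions and by the $N\ell$-th roots of unity.
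\end{proof}

\section{Hecke theory in degree two}\label{HeckeSection}

Throughout this section let $T'=\diag(t,t')$ with positive integers $t$ and $t'$, and put
\begin{equation}\label{defJ}
J:=\begin{pmatrix}0&-t'/t\\1&0\end{pmatrix},\qquad K:=\Q(J).
\end{equation}
Then $K$ is an imaginary quadratic field, and $T'[\nu]=\nu\bar\nu\,T'$ for $\nu\in K$. Let $G$ be a form of degree $2$ and weight $\kappa\geq4$ for $\Gamma(N)$ with integral coefficients, where $8tt'\mid N$. Let $w$ be the function (\ref{defw}) for $S=T'$.

\begin{proposition}\label{congruence}
Let $\ell$ be a sufficiently large prime, and let $j\geq0$ satisfy $2(j+1)^2\equiv-1\pmod\ell$. Let $q=\nu\bar\nu$, with $\nu\in\mathcal O_K$, be a prime which satisfies \textup{(\ref{good})}. Then for all $g\in\GG$ whose component at $q$ lies in $GL_2(\Z_q)$ we have
$$w\big((q^j\nu)_q\,g\big)\equiv(j+1)\Big(w(g)+w\big((\nu/\bar\nu)_q\,g\big)\Big)\pmod\ell.$$
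\end{proposition}

\begin{proof}
The eigencomponents of $G$ are images of $G$ under fixed algebraic linear combinations of Hecke operators. So their coefficients are $\fl$-integral for large $\ell$, and it suffices to prove the congruence modulo $\fl$ for an eigenform with $\fl$-integral coefficients. Let $\alpha_1^{\pm1},\alpha_2^{\pm1}$ be its parameters at $q$ and put
$$\lambda:=\alpha_1+\alpha_1^{-1}+\alpha_2+\alpha_2^{-1},\qquad\mu:=(\alpha_1+\alpha_1^{-1})(\alpha_2+\alpha_2^{-1})+2.$$
For a lattice $\Omega=h\Z_q^2$ with $h\in GL_2(\Q_q)$ define
$$\beta(\Omega):=|\det h|_q^{\kappa-3/2}\,w(hg).$$
This vanishes unless $T'$ is integral on $\Omega$. We use the commuting operators
$$(R\beta)(\Omega):=q^{-1/2}\sum_{[\Omega:\Omega']=q}\beta(\Omega'),\qquad(U\beta)(\Omega):=\beta(q\Omega).$$
Their Satake transforms for $GL_2$ are $y_1+y_2$ and $y_1y_2$.

\medskip\noindent\textit{Step 1.} We claim that if $T'$ is divisible by $q$ on $\Omega$, then
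\begin{equation}\label{deep}
\big((R+RU^{-1})\beta\big)(\Omega)=\lambda\beta(\Omega),\qquad\big((U+U^{-1}+R^2U^{-1})\beta\big)(\Omega)=\mu\beta(\Omega).
\end{equation}
Let $\varphi_1$ and $\varphi_2$ be the spherical Hecke functions with Satake transforms $\lambda$ and $\mu$. They are supported on matrices with entries in $q^{-1}\Z_q$. We compute their action on $W$ at $\bfm(h)$ using the Iwasawa decomposition and (\ref{adelic}). An element $\bfn(X)\bfm(C)$ of the support contributes a multiple of $\psi(\tr SX)\,\beta(hC\Z_q^2)$, where $S:=T'[h]$. Without the factor $\psi(\tr SX)$ we would obtain the action of the constant term of $\varphi_i$ along the Siegel parabolic subgroup. By the transitivity of the Satake transform these constant terms are the two operators in (\ref{deep}). So we have to show that $\psi(\tr SX)=1$ whenever $S[C]$ is integral.

After a change of basis of $\Omega$ we may assume that $C=\diag(q^{a_1},q^{a_2})$ with $|a_1|,|a_2|\leq1$. The condition on the support and the conditions on $S$ give
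$$\ord_qX_{rs}\geq\max(a_r,a_s)-1,\qquad\ord_qS_{rs}\geq\max(1,-a_r-a_s).$$
The sum of these two bounds is never negative, which proves (\ref{deep}).

\medskip\noindent\textit{Step 2.} We claim that if $\Omega$ is self-dual for $T'$, then
\begin{equation}\label{unimodular}
(R\beta)(\Omega)\equiv\lambda\beta(\Omega)\pmod\fl.
\end{equation}
Let $\mathcal D$ be the double coset of $\diag(q,1,q^{-1},1)$. It consists of the symplectic matrices $x$ for which $qx$ is integral and of rank one modulo $q$. The function $\varphi_1$ is supported on $\mathcal D\cup Sp_2(\Z_q)$, and its values on $\mathcal D$ are $q^{-2}$ times roots of unity. For $\bfn(X)\bfm(C)\in\mathcal D$ the possible types of $C$ are $(a_1,a_2)=(1,0)$, $(0,-1)$, and $(0,0)$.

For the first type the rank condition forces $X$ to be integral, so these terms give $(R\beta)(\Omega)$. For the second type the lattice $hC\Z_q^2$ is not integral, so these terms vanish. For the third type $qX$ runs through the symmetric matrices of rank one modulo $q$. These form two orbits under $GL_2(\Z_q)$, each with $(q^2-1)/2$ elements, and $\varphi_1(\bfn(X))$ is constant on each orbit. Since $q$ splits in $K$, the form $S$ is hyperbolic modulo $q$. Hence the sum of $\psi(\tr SX)$ over an orbit is
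$$\frac12\Big(\sum_{x\in(\Z/q\Z)^2}\psi\big(\varepsilon S[x]/q\big)-1\Big)=\frac{q-1}2,$$
where $\varepsilon$ is a unit. Both $(q-1)/2$ and $(q^2-1)/2$ are divisible by $\ell$. So modulo $\fl$ we may again omit the factor $\psi(\tr SX)$, and (\ref{unimodular}) follows.

\medskip\noindent\textit{Step 3.} Put $\Lambda:=\Z_q^2$, $\Lambda':=(\nu/\bar\nu)\Lambda$, and $\Omega_i:=q^i\nu\Lambda$. Define
$$u_i:=\beta(\Omega_i),\qquad r_i:=(R\beta)(\Omega_{i-1}),\qquad s_i:=(R^2\beta)(\Omega_{i-1}).$$
Then $u_{-1}=0$. For $i\geq0$ we apply (\ref{deep}) to $\Omega_i$ and to its sublattices of index $q$. This gives
\begin{equation}\label{recursion}
r_{i+1}+r_i=\lambda u_i,\qquad s_{i+1}+s_i=\lambda r_{i+1},\qquad u_{i+1}+u_{i-1}+s_i=\mu u_i.
\end{equation}
The sums $r_0$ and $s_0$ run over the $q+1$ lattices which contain $\Omega_0$ with index $q$. The form on $\Omega_0$ is equivalent to $qxy$. So exactly two of these lattices are integral, namely $\Lambda$ and $\Lambda'$. Each of the other $q-1$ lattices has $\Omega_0$ as its only integral sublattice of index $q$. Together with (\ref{unimodular}) we obtain
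$$r_0=q^{-1/2}\big(\beta(\Lambda)+\beta(\Lambda')\big),\qquad s_0\equiv\lambda r_0+\frac{q-1}{q}u_0\equiv\lambda r_0\pmod\fl.$$
Solving (\ref{recursion}) with these initial values yields
\begin{equation}\label{series}
\sum_{i\geq0}u_iX^i\equiv\frac{(1+X)^2u_0-\lambda r_0X}{(1+X)^2(1-\mu X+X^2)+\lambda^2X^2}\pmod\fl.
\end{equation}

Let $\sigma:=q^{1/2}$, so that $\sigma\equiv\pm1\pmod\fl$. By (\ref{good}) we have $\lambda\equiv4\sigma^{2\kappa}$ and $\mu\equiv6$. Hence the denominator in (\ref{series}) is congruent to $(1-X)^4$. Put $w_i:=w((q^i\nu)_qg)$ and $w^*:=w(g)+w((\nu/\bar\nu)_qg)$. Then $u_i\equiv\sigma^{2\kappa+1}w_i$ and $\lambda r_0\equiv4\sigma^{2\kappa+1}w^*$. Comparing coefficients we find, with $z:=j+1$,
$$w_j\equiv\frac{z(2z^2+1)}3\,w_0-\frac{z(2z^2-2)}3\,w^*\pmod\fl.$$
Since $2z^2\equiv-1$, the right hand side is congruent to $zw^*$.
\end{proof}

\section{Rotations at a fixed prime}\label{RotationSection}

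The coefficients (\ref{ikeda}) depend only on the genus of $T$. In this section we show that outside of $\LL_k^n$ this fails in a strong sense.

Let $v,v'\in V$ be orthogonal vectors such that $t:=T[v]$ and $t':=T[v']$ are integers, and let $p\nmid2tt'$ be a prime. Matrices of size $2$ act on the plane $V':=\Q v+\Q v'$ through the basis $v,v'$, and invertible ones act trivially on its orthogonal complement. With $J$ as in (\ref{defJ}) define
$$\delta:=\diag(1,p)\in GL_2^+(\Q),\qquad\rho(\theta):=\exp(\theta J)\in SO(V'\otimes\Q_p)\qquad(\theta\in p\Z_p).$$

\begin{proposition}\label{rotation}
Let $F\notin\LL_k^n$ be as in Theorem \ref{main}. After replacing $F$ by its image under a suitable Hecke operator, again with integral coefficients, we can find $T$, $v$, $v'$, and $p$ as above, a lattice $L\subset V$, and positive integers $c$ and $d_0$ with the following properties.
\begin{enumerate}
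\item The lattices $L_a:=\delta^aL$ agree with $L$ at all primes different from $p$.
\item For all large $a$ the function $\theta\mapsto A(\rho(\theta)L_a)$ is periodic modulo $p^{a+c}$.
\item Among any $d_0$ consecutive large integers there is an $a$ for which this function is not periodic modulo $p^{a-c}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Some eigencomponent $F_1$ of $F$ does not lie in $\LL_k^n$. Denote its coefficients by $A_1$. Since $k\geq n/2$, the form $F_1$ is not singular, so there is a $T>0$ with $A_1(T)\neq0$. Choose an orthogonal basis $v_1,\dots,v_n$ of $V$ in $\Z^n$, and put $t_i:=T[v_i]$.

Apply Lemma \ref{component} to $F_1$, the lattice $\Z^n$, and the line $\Q v_n$. After rescaling the variable we get an elliptic modular form $\sum_sb(s)e(sz)$ of weight $\kappa_1:=k-\frac{n-1}2\geq\frac72$ for some $\Gamma_1(N_0)$, and a positive integer $s_0$ with $b(s_0)=A_1(T)$. We may assume that $N_0$ is divisible by $8s_0t_1\cdots t_n$ and by the index of $\bigoplus\Z v_i$ in $\Z^n$. Fix a prime $p\equiv1\pmod{N_0}$. Let $\delta$ multiply $v_n$ by $p$ and fix the other $v_i$. Then $\delta$ changes $\Z^n$ only at $p$, and $A_1(\delta^a\Z^n)=b(s_0p^{2a})$. We compute the poles of
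$$\mathcal Z(X):=\sum_{a\geq0}A_1(\delta^a\Z^n)X^a$$
in two ways.

\medskip\noindent\textit{Step 1.} Decompose the elliptic form into eigenvectors with distinct eigenvalues $\lambda$ of Shimura's operator $T(p^2)$ if $n$ is even, and of $T(p)^2-2p^{\kappa_1-1}$ if $n$ is odd. Since $p\nmid s_0$, the Hecke relations give
$$\mathcal Z(X)=\sum_\lambda b_\lambda(s_0)\,\frac{1-\varepsilon X}{1-\lambda X+p^{2\kappa_1-2}X^2},$$
where $\varepsilon=\pm p^{\kappa_1-3/2}$ for even $n$ and $\varepsilon=-p^{\kappa_1-1}$ for odd $n$. Some $b_\lambda(s_0)$ is non-zero, and different denominators have no common root. For Eisenstein series the reciprocal roots are $1$ and $p^{2\kappa_1-2}$. For cusp forms they have absolute value $p^{\kappa_1-1}$, by Deligne's bound and the Shimura correspondence \cite{Sh73}. Hence $\mathcal Z$ has a pole at $X=(p^{k-n}\alpha)^{-1}$ for a number $\alpha$ with
\begin{equation}\label{pole}
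\alpha=p^{k-1}\qquad\text{or}\qquad|\alpha|=p^{(n-1)/2}.
\end{equation}
If $n$ is odd and $\alpha=p^{(n-1)/2}$, then the denominator in question is $(1-p^{\kappa_1-1}X)^2$, and the pole is double.

\medskip\noindent\textit{Step 2.} For $i<n$ and $x\in\Q_p$ let $u_i(x)\in GL_n(\Q_p)$ send $v_i$ to $v_i+xv_n$ and fix the other basis vectors. Suppose that for all $i$, all $x$, and all $g\in GL_n(\Q_p)$ we have
\begin{equation}\label{flat}
A_1\big(\delta^au_i(x)g\Z^n\big)=A_1\big(\delta^ag\Z^n\big)\qquad\text{for all large }a.
\end{equation}
We derive a contradiction with Casselman's method for the asymptotics of matrix coefficients, in the relative form used in \cite{KT08,La08}.

Let $\pi$ be the representation of $Sp_n(\Q_p)$ generated by $F_1$, and let $\mathcal W$ be the functional on $\pi$ given by the $T$-th Fourier coefficient. We use the coordinates $v_1,\dots,v_n$ on $\Z_p^n$. By the Iwasawa decomposition $\pi$ is spanned by the vectors $\xi=\bfn(X)\bfm(g)F_1$. For large $a$, equation (\ref{adelic}) gives
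\begin{equation}\label{asymptotic}
\mathcal W\big(\bfm(\delta_p)^a\xi\big)=\psi\Big(\sum_{i<n}t_iX_{ii}\Big)\,p^{-ka}\,|\det g|_p^k\,A_1(\delta^ag\Z^n).
\end{equation}
The unipotent radical $H$ of the Klingen parabolic subgroup is generated by the $\bfm(u_i(x))$ and by the $\bfn(Y)$ with $Y$ supported in the last row and column. Applying one of these generators to $\xi$ does not change the entries $X_{ii}$ with $i<n$, and it replaces $g$ by $u_i(x)g$ or by $g$. Hence (\ref{flat}) and (\ref{asymptotic}) show that $\mathcal W(\bfm(\delta_p)^a\xi)=0$ for large $a$ whenever $\xi$ maps to zero in the Jacquet module $\pi_H$.

Since $\pi$ is generated by a spherical eigenvector, the Bernstein center acts on $\pi$ through the Satake parameters $\alpha$ of $F_1$. This action is compatible with Jacquet functors \cite{Be84}, so $\prod_\alpha(\bfm(\delta_p)-p^{-n}\alpha)$ annihilates $\pi_H$. It follows that
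$$\mathcal Z(X)\prod_\alpha\big(1-p^{k-n}\alpha X\big)$$
is a polynomial. Thus the number $\alpha$ in (\ref{pole}) is a Satake parameter of $F_1$, and it occurs at least twice if $n$ is odd and $\alpha=p^{(n-1)/2}$. This contradicts Lemma \ref{satake}.

\medskip\noindent\textit{Step 3.} So (\ref{flat}) fails for some $i$, $x=x_0$, and $g$. The form $F_1$ is a linear combination of Hecke images of $F$ with integral coefficients, and (\ref{flat}) must fail for one of them. We replace $F$ by this image and put $L:=g\Z^n$, $v:=v_i$, and $v':=v_n$. Then (1) holds, and
$$\Delta_a:=A\big(\delta^au_i(x_0)L\big)-A(\delta^aL)$$
is non-zero for infinitely many $a$. By Lemma \ref{component} there is an elliptic modular form, on some $\Gamma_1(N')$ with $4p\mid N'$, whose coefficient at $s'p^{2a}$ is $\Delta_a$ for a fixed $s'$. The operator $U(p^2)$ preserves this finite-dimensional space. Hence $\Delta_a$ satisfies a linear recursion, say of order $d_0$, and no $d_0$ consecutive terms vanish.

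Choose $c$ such that $x_0\in p^{-c}\Z_p$ and such that $u_i(p^c\Z_p)$ fixes $L$. As $a\to\infty$ we have
$$\delta_p^{-a}\rho(xp^a)\delta_p^a=\exp\begin{pmatrix}0&-xp^{2a}t'/t\\x&0\end{pmatrix}\longrightarrow u_i(x),$$
uniformly for $x\in p^{-c}\Z_p$. So for large $a$ and all these $x$ we have $\rho(xp^a)L_a=\delta^au_i(x)L$. Taking $x\in p^c\Z_p$ gives (2), and taking $x=x_0$ gives (3).
\end{proof}

\section{Subset sums}\label{SubsetSection}

For a function $f$ on $\Z/p^b\Z$ define
\begin{equation}\label{subset}
\Sigma_f(x_0;x_1,\dots,x_\omega):=\sum_{I\subset\{1,\dots,\omega\}}f\Big(x_0+\sum_{i\in I}x_i\Big).
\end{equation}
If $f$ is a delta function, then this counts the solutions of a subset sum problem. We need hardness for functions over which we have almost no control. The idea of encoding satisfiability in products of sparse polynomials at roots of unity goes back to Plaisted \cite{Pl84}.

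\begin{proposition}\label{sums}
Let $p$ be an odd prime. For all large $b$ let $f_b:\Z/p^b\Z\to\Z$ be a non-zero function with $\log\max|f_b|=O(b)$ and
\begin{equation}\label{primitive}
\sum_{s=0}^{p-1}f_b(x+sp^{b-1})=0\qquad\text{for all }x.
\end{equation}
Then the satisfiability of circuits can be decided in polynomial time, with advice, from the values of the sums $\Sigma_{f_b}$. For circuits of size $m_0$ one uses a single $b$ with $m_0\leq b\leq m_0^{O(1)}$, and $x_1,\dots,x_\omega$ lie in a set of size $m_0^{O(1)}$ which depends only on $m_0$.
\end{proposition}

\begin{proof}
By the theorem of Valiant and Vazirani \cite{VV86} it suffices to distinguish circuits with no satisfying assignment from circuits with exactly one. The random bits of their reduction can be amplified and fixed in the advice. A NAND gate with inputs $z_1,z_2$ and output $z_3$ is described by the equation $z_1+z_2+2z_3-z_4=2$ in variables from $\{0,1\}$, and the auxiliary variable $z_4$ is determined by the inputs. After padding we are therefore given at most $m$ linear equations in $z\in\{0,1\}^m$, with at most one solution, where $m_0\leq m\leq m_0^{O(1)}$ and $m$ depends only on $m_0$.

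We homogenize the equations with a variable $Y_0$. Let $\mathcal F$ be the list of the resulting linear forms in $Y_0,\dots,Y_m$, together with the forms $Y_i$ and $Y_i-Y_0$ for $1\leq i\leq m$. There are at most $3m$ forms, and in each the absolute values of the coefficients add up to at most $7$.

Let $P$ be the least power of $p$ with $P\geq10^6m^3$, and define $b$ by $M:=p^b=P^{m+1}$. Choose $h$ such that $R:=P/2^h$ lies in $[10m,20m)$, and put
$$D(s):=\prod_{0\leq r<h}\Big|\cos\frac{\pi2^rs}P\Big|=\Big|\frac{\sin(\pi s/R)}{2^h\sin(\pi s/P)}\Big|,\qquad\gamma:=D(1).$$
The function $D$ is even, has period $P$ and Lipschitz constant $\pi/R$, decreases on $[0,R]$, and is at most $1/2$ on $[R,P/2]$. Moreover
$$1-2R^{-2}\leq\gamma\leq1-R^{-2},\qquad\gamma^m\geq0.98,\qquad D(2)\leq\gamma^2.$$

\medskip\noindent\textit{Step 1.} Write $y\in\Z/M\Z$ as $\sum_{i=0}^my_iP^i$ with integers $|y_i|<P/2$. Put $s_0:=y_0$ and $s_i:=y_i+s_{i-1}/P$. Then $|s_i|<P/2$ and $y/P^{i+1}\equiv s_i/P\pmod1$. To a form $\phi=\sum c_iY_i$ we attach $x_\phi:=\sum c_iP^{m-i}$, so that $x_\phi y/M\equiv\phi(s)/P\pmod 1$. Hence
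$$\Pi(y):=\prod_{\phi\in\mathcal F}\ \prod_{0\leq r<h}\Big|\frac{1+e(2^rx_\phi y/M)}2\Big|=\prod_{\phi\in\mathcal F}D(\phi(s)).$$
Call $y$ a \textit{solution} if $y=\pm(1+\sum z_iP^i)$, where $z$ solves our system. We claim that there is a rational $\tau>0$, depending only on $m$, such that for all units $y$
\begin{equation}\label{gap}
\Pi(y)\geq\tau\ \text{ if $y$ is a solution},\qquad\Pi(y)\leq\tau\Big(1-\frac1{2R^2}\Big)\ \text{ otherwise}.
\end{equation}

If $|s_i|\geq R$ for some $i\geq1$, then the form $Y_i$ gives $\Pi(y)\leq1/2$. If $|s_1|<R$ and $|s_0|\geq2R$, then $Y_1-Y_0$ gives the same bound. In the remaining case all $|s_i|$ are less than $2R$, so $|s_i-y_i|\leq2R/P$, and
$$\Big|\Pi(y)-\prod_{\phi\in\mathcal F}D\big(\phi(y_0,\dots,y_m)\big)\Big|\leq\frac{42\pi m}P\leq\frac1{8R^2}.$$
The arguments of $D$ are now integers of absolute value less than $P/2$. Since $y$ is a unit, we have $y_0\neq0$. So each pair $Y_i$, $Y_i-Y_0$ contributes $\gamma$ if $y_0=\pm1$ and $y_i\in\{0,y_0\}$, and at most $\gamma^2$ otherwise. Each equation contributes $1$ if it holds and at most $\gamma$ otherwise. Thus the last product is $\gamma^m$ for solutions, and it is at most $\gamma^{m+1}\leq\gamma^m-0.98R^{-2}$ for all other $y$. This proves (\ref{gap}) for any $\tau$ between $\gamma^m-\frac14R^{-2}$ and $\gamma^m-\frac18R^{-2}$. We choose $\tau$ with $O(\log m)$ bits.

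\medskip\noindent\textit{Step 2.} Let $f:=f_b$, $C:=\max|f|$, and $\widehat f(y):=\sum_xf(x)e(-xy/M)$. By (\ref{primitive}) the function $\widehat f$ is supported on units. Its values at the units are conjugate algebraic integers, so their product is a non-zero rational integer. Since $|\widehat f|\leq MC$, at least half of the units satisfy $|\widehat f(y)|\geq(MC)^{-1}$. A random choice therefore gives a set $\mathcal U$ of $O(\log M)$ units such that for every unit $y$ there is a $u\in\mathcal U$ with
\begin{equation}\label{large}
|\widehat f(u^{-1}y)|\geq(MC)^{-1}.
\end{equation}
We put $\tau$, $C$, and $\mathcal U$ in the advice.

\medskip\noindent\textit{Step 3.} Let $H:=\lceil2R^2\log(4M^3C^2)\rceil$ and $\eta:=\tau^H/(M^2C)$. Let $x_1,\dots,x_\omega$ be the list of all $2^rx_\phi$ with $0\leq r<h$ and $\phi\in\mathcal F$, repeated $H$ times. Then $\omega=m^{O(1)}$, and Fourier inversion gives
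\begin{equation}\label{inversion}
2^{-\omega}\,\Sigma_f(ux_0;ux_1,\dots,ux_\omega)=\frac1M\sum_y\widehat f(u^{-1}y)\,e\Big(\frac{x_0y}M\Big)\prod_{i=1}^\omega\frac{1+e(x_iy/M)}2.
\end{equation}
The last product has absolute value $\Pi(y)^H$. By (\ref{gap}) the terms in which $y$ is not a solution contribute at most $MC\tau^He^{-H/(2R^2)}\leq\eta/4$. So if the system has no solution, then (\ref{inversion}) is always at most $\eta/4$ in absolute value.

Otherwise there are exactly two solutions $\pm y$. Choose $u$ as in (\ref{large}). The two terms contribute $2\operatorname{Re}(\zeta\,e(x_0y/M))$ for a complex number $\zeta$ with $|\zeta|\geq\eta$. As $x_0$ runs through the $p$ multiples of $M/p$, this expression has mean square $2|\zeta|^2$. So for one of these $x_0$ the absolute value of (\ref{inversion}) is at least $3\eta/4$.

Hence $p\,|\mathcal U|$ values of $\Sigma_f$ decide the problem. The elements $u2^rx_\phi$ lie in a set of polynomial size which depends only on $m$, because there are $O(m^7)$ possible forms $\phi$.
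\end{proof}

\section{Proof of Theorems \ref{main} and \ref{formula}}\label{ProofSection}

\subsection{Forms in $\LL_k^n$}
Part (1) of Theorem \ref{main} follows from known results. The form $F$ is a linear combination, over a fixed number field, of $E_k^n$ and of Ikeda lifts. On a class $[T_0]$ the discriminant $d_T$ is constant. Up to a constant depending on the class, the coefficient of $E_k^n$ is $\prod_{q\mid\det(2T)}F_q(T,q^{k-n-1})$, where $F_q(T,X)$ is the polynomial part of the Siegel series. The coefficients of the lifts are given by (\ref{ikeda}).

A Jordan decomposition of $T$ over $\Z_q$ can be found in polynomial time. From it, Katsurada's recursion \cite{Ka99} gives $F_q(T,X)$ after a number of operations with rational functions which is bounded in terms of $n$. Finally $\widetilde F_q(T,\alpha_q)$ is a polynomial in $\alpha_q+\alpha_q^{-1}$, and the Hecke eigenvalue at $q$ of a fixed elliptic eigenform of level one can be computed in time $(\log q)^{O(1)}$ by Chapter 15 of \cite{EC11}.

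\subsection{Auxiliary primes}
From now on let $F\notin\LL_k^n$. The coefficient at $T$ of a fixed Hecke image of $F$ is a linear combination of the $A(T[\gamma])$, where $\gamma$ runs through a fixed finite set of rational matrices and the weights depend only on $T$ modulo a fixed integer. So if this image is hard on a class, then so is $F$. We may therefore assume that the conclusion of Proposition \ref{rotation} holds for $F$ itself.

Apply Lemma \ref{component} to $L$ and $V'=\Q v+\Q v'$. We obtain a form $G$ of degree $2$, weight $\kappa=k-\frac{n-2}2\geq4$, and level $N$, with integral coefficients and with $w(g)=A(gL)$. We may assume that $8ptt'\mid N$. Let $N_1$ and $K_\ell$ be as in Lemma \ref{galois}, and enlarge $K_\ell$ so that it contains the field $K$ from (\ref{defJ}).

We use the following theorem of Thorner and Zaman (Theorem 1.1 of \cite{TZ17}), which makes a result of Weiss explicit. Let $E'/E$ be an abelian extension of number fields, let $D_E$ and $n_E$ be the absolute discriminant and the degree of $E$, and let $\mathcal Q$ be the largest norm of the conductor of a character of $E'/E$. Then every element of the Galois group is the Frobenius element of a prime ideal, unramified in $E'$, whose norm is a rational prime of size
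\begin{equation}\label{TZ}
\ll D_E^{694}\mathcal Q^{521}+D_E^{232}\mathcal Q^{367}n_E^{290n_E}.
\end{equation}

\begin{lemma}\label{primes}
Let $h\geq b$ with $p^{b-1}\geq[K_\ell:\Q]$, and let $\theta_1,\dots,\theta_Y\in p^b\Z_p$. Then there are $\nu_1,\dots,\nu_Y\in\mathcal O_K$ with the following properties.
\begin{enumerate}
\item The norms $q_i:=\nu_i\bar\nu_i$ are distinct primes which satisfy \textup{(\ref{good})}, and $\log q_i\leq(\ell hY)^{O(1)}$.
\item The rotation $\bar\nu_i/\nu_i$ fixes $L$ at every prime different from $p$ and $q_i$.
\item At $p$ it lies in $\rho(\theta_i+p^h\Z_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:=[K_\ell:K]$. Fix $r_0\geq2$ such that all matrices in $N_1^{r_0}\mathcal O_K$ have entries in $N\Z$. Put $r:=h+2d+Y+r_0$ and $\mathfrak m:=(N_1\ell)^r$. By assumption $\theta_i/(2d)\in p\Z_p$. Choose $\xi_i\in\mathcal O_K$ which is congruent to
$$(1+ip^h)\exp\big(-\theta_iJ/(2d)\big)$$
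modulo the $p$-part of $\mathfrak m$, and to $1$ modulo the remaining part.

We apply (\ref{TZ}) to the ray class field of $K_\ell$ modulo $\mathfrak m$ and to the class of $(\xi_i)$. This field contains the $\mathfrak m$-th roots of unity. Since $2^{r-1}>[K_\ell:\Q]$, it is ramified at every prime of $K_\ell$ dividing $\mathfrak m$. So we obtain an integer $\zeta_i\equiv\xi_i\pmod{\mathfrak m}$ of $K_\ell$ whose norm is a prime $q_i\nmid N_1\ell$. As $K_\ell$ is Galois, $q_i$ splits completely in $K_\ell$, and (\ref{good}) holds. The field $K_\ell$ has degree $\ell^{O(1)}$ and is unramified outside $N_1\ell$, so the logarithm of its discriminant is $\ell^{O(1)}$ (see Section 1 of \cite{Se81}). Together with $\mathcal Q\leq\mathfrak m^{2d}$ this gives the bound for $q_i$.

Let $\nu_i$ be the norm of $\zeta_i$ from $K_\ell$ to $K$. Then $\nu_i\equiv\xi_i^d\pmod{\mathfrak m}$, which implies (3). At every prime different from $p$ and $q_i$ the element $\bar\nu_i/\nu_i$ lies in the local component of $\KK(N)$, which implies (2). Finally $q_i\equiv(1+ip^h)^{2d}\pmod{p^r}$, and these residues are distinct for $1\leq i\leq Y$.
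\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem \ref{main} \textup{(2)}]
Let $b$ be large. Choose $a$ as in Proposition \ref{rotation} (3) with $2b+c\leq a<2b+c+d_0$, and put
$$\mathcal A(\theta):=A(\rho(\theta)L_a)\qquad(\theta\in p\Z_p).$$
Let $p^h$ be the least period of $\mathcal A$. Then $2b<h\leq a+c$, and there is a $\theta_0$ with $\mathcal A(\theta_0+p^{h-1})\neq\mathcal A(\theta_0)$. Define
$$f_b(x):=\mathcal A\big(\theta_0+p^{h-1}+p^{h-b}x\big)-\mathcal A\big(\theta_0+p^{h-b}x\big)\qquad(x\in\Z/p^b\Z).$$
We have $f_b(0)\neq0$, and the sum in (\ref{primitive}) telescopes to zero. The coefficients of $F$ are bounded by a power of the determinant, so $\log\max|f_b|=O(b)$. Hence Proposition \ref{sums} applies.

It remains to compute the sums (\ref{subset}) which are needed for circuits of size $m_0$. There $\omega\leq\omega_0=m_0^{O(1)}$, and $x_1,\dots,x_\omega$ lie in a set $\mathcal X$ of polynomial size. The sums are integers of absolute value at most $2^{\omega_0}\max|f_b|$. By the Chinese remainder theorem it suffices to compute them modulo polynomially many primes $\ell\equiv3\pmod8$ of size $m_0^{O(1)}$, which we choose large enough for Proposition \ref{congruence}.

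Fix such an $\ell$. Since $-2$ is a square modulo $\ell$, there is a $j$ with $0\leq j<\ell$ and $2(j+1)^2\equiv-1\pmod\ell$. Since $b\geq m_0$, we have $p^{b-1}\geq[K_\ell:\Q]$ for large $m_0$. Apply Lemma \ref{primes} to the list of the numbers $p^{h-b}x$, $x\in\mathcal X$, each repeated $\omega_0$ times. We put $a$, $h$, $\theta_0$ modulo $p^h$, and the resulting elements $\nu_i$ for all $\ell$ in the advice. It has polynomial length.

Given $x_1,\dots,x_\omega\in\mathcal X$, select different elements $\nu_1,\dots,\nu_\omega$ which belong to $\theta_i:=p^{h-b}x_i$. For $\theta\in p\Z_p$ define the lattice
$$L^*:=\Big(\prod_{i=1}^\omega(q_i^j\nu_i)_{q_i}\Big)\rho(\theta)L_a.$$
We use Proposition \ref{congruence} at the primes $q_1,\dots,q_\omega$ in turn and obtain
$$A(L^*)\equiv(j+1)^\omega\sum_{I\subset\{1,\dots,\omega\}}A\bigg(\Big(\prod_{i\in I}(\nu_i/\bar\nu_i)_{q_i}\Big)\rho(\theta)L_a\bigg)\pmod\ell.$$
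To the lattice indexed by $I$ we apply the rational rotation $\prod_{i\in I}\bar\nu_i/\nu_i$. By (\ref{invariance}) this does not change its coefficient. By Lemma \ref{primes} (2) and Proposition \ref{rotation} (1), the new lattice agrees with $L_a$ away from $p$. So Lemma \ref{primes} (3) gives
\begin{equation}\label{key}
A(L^*)\equiv(j+1)^\omega\sum_{I\subset\{1,\dots,\omega\}}\mathcal A\Big(\theta+\sum_{i\in I}\theta_i\Big)\pmod\ell.
\end{equation}
The number $j+1$ is a unit modulo $\ell$. Using (\ref{key}) for $\theta=\theta_0+p^{h-b}x_0$ and for $\theta=\theta_0+p^{h-1}+p^{h-b}x_0$, we recover $\Sigma_{f_b}(x_0;x_1,\dots,x_\omega)$ modulo $\ell$ from two coefficients of $F$.

Since $j<\ell$, the lattice $L^*$ is defined by local data of polynomial size, and a positively oriented basis can be found in polynomial time by linear algebra over $\Z$. If its Gram matrix is not half-integral, then $A(L^*)=0$. Otherwise the Gram matrix lies in the class $[T]$, and its determinant is a fixed rational multiple of $p^{2a}\prod_iq_i^{4j+2}$. So the primes dividing it can be listed in the advice. Thus $F$ is hard on $[T]$.
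\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Forms in $\LL_k^n$ have explicit formulas by Theorem \ref{main} (1). Any other form is hard on some class. Suppose that it also has an explicit formula there. We add to the advice the strings $h(q)$ for all listed primes $q$. Then every coefficient needed in the reduction can be computed in polynomial time, and so $\NP\subset\Ppoly$. For odd $n$ the space $\LL_k^n$ contains no non-zero cusp form.
\end{proof}

\section{Theta series and Eisenstein series of Klingen type}

Siegel's operator maps $\LL_k^n$ into $\C E_k^{n-1}$. Hence Theorem \ref{main} (2) applies whenever $\Phi F$ is not a multiple of $E_k^{n-1}$. In particular it applies to the Klingen Eisenstein series of degree $2$ attached to Ramanujan's $\Delta$, scaled to have integral coefficients, although its Hecke eigenvalues can be computed in polynomial time.

\begin{proof}[Proof of Theorem \ref{theta}]
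Let $\Lambda$ have rank $2k$, so that $4\mid k$. The numbers $r_\Lambda(T)$ are the coefficients of the theta series $\vartheta_\Lambda^n\in M_k^n$, and $\Phi\vartheta_\Lambda^n=\vartheta_\Lambda^{n-1}$.

Let $k\geq12$. The first coefficient $-2k/B_k$ of $E_k^1$ is not an integer. Indeed it has denominator $691$ for $k=12$ and $3617$ for $k=16$, and it lies strictly between $0$ and $1$ for $k\geq20$. Hence $\vartheta_\Lambda^1\neq E_k^1$, and so $\vartheta_\Lambda^2\notin\LL_k^2$.

Let $k=8$. There are two lattices, and by Siegel's theorem $E_8^n$ is a weighted mean of their theta series for $n\leq5$. The two theta series agree for $n\leq3$. For $n=4$ their difference is a non-zero multiple of the Schottky form, which is the Ikeda lift of $\Delta$ (see \cite{CL19,Ik01}). Hence $\vartheta_\Lambda^n\in\LL_8^n$ for $2\leq n\leq4$, and the case $n=1$ is classical. Since $\vartheta_\Lambda^4\neq E_8^4$, we have $\vartheta_\Lambda^5\notin\LL_8^5$. The claims now follow from Theorem \ref{main}.
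\end{proof}

The function $r_\Lambda$ belongs to $\#\mathrm P$. So one cannot remove the hypothesis from Theorem \ref{formula} without proving that some function in $\#\mathrm P$ is not computable in polynomial time.

\end{document}
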